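\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
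\DeclareMathOperator{\e}{e}

\begin{document}

\title{Two finiteness theorems for rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao and Shipman conjectured that a complete local ring has only finitely many rigid maximal Cohen--Macaulay modules of bounded multiplicity. For rings that contain a field, or in which the residue characteristic is a parameter, we prove that the conjecture holds up to isomorphism in codimension two. This settles it for such rings of dimension at most two, with no grading and no restriction on the singularities. Our second theorem gives finiteness in every dimension under a depth condition on the higher self-extensions. Applications include a bound for normal surfaces that depends only on the multiplicity, and an extension of a result of Eisele on automorphisms of orders.
\end{abstract}

\maketitle

\section{Introduction}

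In this paper $R$ is a commutative Noetherian complete local ring of dimension $d$, with maximal ideal $\fm$ and residue field $k$. All modules are finitely generated, and $\e(M)$ is the Hilbert--Samuel multiplicity of $M$.

A module $M$ is \emph{rigid} when $\Ext^1(M,M)=0$. We say that $R$ \emph{satisfies} (N) if it contains a field, or if $k$ has characteristic $p>0$ and $\dim(R/pR)=d-1$. Every complete local domain satisfies (N).

Our subject is the following conjecture; see \cite[Conjectures 1 and 2]{DS}.

\begin{conj}[Dao--Shipman]\label{conj}
For each integer $n$ there are only finitely many isomorphism classes of rigid maximal Cohen--Macaulay $R$-modules $M$ with $\e(M)\leq n$.
\end{conj}

For finite-dimensional algebras the statement is classical; see \ref{field}. That case underlies the finiteness of the set of semidualizing modules \cite{CS,NS}. Dao and Shipman \cite{DS} proved Conjecture \ref{conj} for completions of graded isolated singularities, and they left it open even for one-dimensional Gorenstein domains. Such domains are now known to admit nonfree rigid ideals \cite{CGI,Ph}. The closest work without a grading is due to Eisele \cite{Ei}. He proved the analogous finiteness for lattices over orders in separable algebras, the base being the Witt vectors of an algebraically closed field. Both \cite{DS} and \cite{Ei} use the isolated singularity to confine the modules to a family of finite type. Once the singular locus has positive dimension, such a family need not exist.

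Our first theorem allows any dimension and any singular locus.

\begin{thm}\label{thm1}
Assume $R$ satisfies \emph{(N)}, and let $n$ be an integer. There are rigid maximal Cohen--Macaulay $R$-modules $N_1,\dots,N_s$ with the following property. If $M$ is a rigid maximal Cohen--Macaulay $R$-module with $\e(M)\leq n$, then there is an $i$ such that $M_\fp\cong (N_i)_\fp$ for all primes $\fp$ of height at most two.
\end{thm}

If $d\leq 2$, we may take $\fp=\fm$. The ring in the next result need not be reduced.

\begin{cor}\label{cor1}
Conjecture \ref{conj} holds whenever $R$ satisfies \emph{(N)} and $d\leq 2$. \qed
\end{cor}

The method has two more consequences in dimension two. The first is a bound that does not depend on the ring. The second removes the hypothesis on the depth of the modules.

\begin{cor}\label{cor2}
Let $R$ be a two-dimensional normal domain that contains a field, with $k$ infinite. Up to isomorphism, $R$ has at most $2^{r^3+r^2}$ rigid maximal Cohen--Macaulay modules of multiplicity $r$.
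\end{cor}

\begin{cor}\label{cor3}
Assume $R$ is Cohen--Macaulay, satisfies \emph{(N)}, and has $d\leq 2$. For each $n$, only finitely many isomorphism classes of rigid $R$-modules have zeroth and first Betti numbers at most $n$.
\end{cor}

Our starting point is an argument of Celikbas, Dey, Kobayashi, Matsui and Sadeghi \cite[2.6]{CDKMS}. They observe that the endomorphism ring of a rigid module commutes with reduction modulo a nonzerodivisor, and they deduce that indecomposability survives this reduction. We use the same observation to show that, over a regular base of dimension two, the endomorphisms of a rigid module form a direct summand of a matrix ring; see Proposition \ref{pure}. The Pl\"ucker coordinates of that summand yield a polynomial that recognizes the module. These polynomials are linearly independent and have bounded degree, so there are finitely many of them.

The direct summand property is also available in higher dimension under an extra hypothesis. This gives our second theorem, in which the zero module has infinite depth.

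\begin{thm}\label{thm2}
Assume $R$ satisfies \emph{(N)}, and let $n$ be an integer. There are only finitely many isomorphism classes of rigid maximal Cohen--Macaulay $R$-modules $M$ such that $\e(M)\leq n$ and
\[
\depth_R\Ext^i_R(M,M)\geq d-i \quad\text{for } i=2,\dots,d-1.
\]
\end{thm}

For instance, the theorem covers the modules with $\Ext^i_R(M,M)=0$ for $1\leq i\leq \max\{1,d-1\}$.

We do not prove Conjecture \ref{conj} in full. Our results leave it undecided when $d\geq 3$ and the depth condition fails, and when $R$ does not satisfy (N). Example \ref{eg} shows that Corollary \ref{cor2} is false in dimension three.

All the arguments work for noncommutative algebras. In the appendix we use this to extend a result of Eisele on outer automorphism groups to bases of dimension two.

\section{Proof of Theorem \ref{thm1}}

We prove a more general statement, Theorem \ref{main}, by treating the primes of height zero, one and two in turn. We begin with notation and some preliminary facts.

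\begin{chunk}\label{setup}
Let $(A,\fn)$ be a regular local ring with fraction field $K$. Let $\Lambda$ be a module-finite $A$-algebra, not necessarily commutative, and fix generators $a_1,\dots,a_g$ of $\Lambda$ as an $A$-module.

A \emph{lattice} is a nonzero $\Lambda$-module that is free over $A$. Its \emph{rank} is its rank over $A$. For a lattice $M$ of rank $r$ we choose a basis, so that $\End_A(M)=\Mat_r(A)$. We write $\rho_M$ for the $g$-tuple of matrices $\rho_M(a_t)$ by which the $a_t$ act.

We call $M$ \emph{pure} if $\End_\Lambda(M)$ is a direct summand of the $A$-module $\End_A(M)$. These terms also apply over $A_\fq$ and $\Lambda_\fq$ for a prime $\fq$ of $A$. Localizations of rigid lattices are rigid. Note that the residue field of $A_\fq$ is infinite when $\fq\neq\fn$.
\end{chunk}

\begin{chunk}\label{key}
(\cite[proof of 2.6]{CDKMS}) Let $M$ be a rigid lattice and let $0\neq x\in\fn$. Applying $\Hom_\Lambda(M,-)$ to $0\to M\xrightarrow{x}M\to M/xM\to 0$ shows that the natural map
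\[
\End_\Lambda(M)/x\End_\Lambda(M)\longrightarrow \End_\Lambda(M/xM)
\]
is an isomorphism. \qed
\end{chunk}

\begin{prop}\label{pure}
If $\dim A\leq 2$, then every rigid lattice is pure.
\end{prop}

\begin{proof}
Let $M$ be a rigid lattice and set $C=\End_A(M)/\End_\Lambda(M)$. We must show that $C$ is free. Taking commutators with the $a_t$ embeds $C$ in $\End_A(M)^{g}$. Hence $C$ is torsion-free, which suffices when $\dim A\leq 1$.

Assume $\dim A=2$ and choose $x\in\fn\setminus\fn^2$. By \ref{key} we have
\[
C/xC\cong \End_{A/xA}(M/xM)\big/\End_\Lambda(M/xM).
\]
The commutator argument shows that this module is torsion-free over the discrete valuation ring $A/xA$. As $x$ is regular on $C$, it follows that $C$ has depth two or is zero. So $C$ is free.
\end{proof}

We count modules with a local form of the diagonal criterion from the linear algebra method in combinatorics; see \cite{BF}.

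\begin{chunk}\label{count}
Let $B$ be a local domain and let $\cW$ be a $B$-module of rank $w$. Suppose we have elements $f_i\in\cW$ and $B$-linear maps $\varepsilon_i\colon\cW\to B$, for $i\in I$, such that $\varepsilon_j(f_i)$ is a unit exactly when $i=j$. Then $|I|\leq w$.

Indeed, every finite principal submatrix of $(\varepsilon_j(f_i))$ is invertible modulo the maximal ideal. Hence the $f_i$ are linearly independent. \qed
\end{chunk}

\begin{chunk}\label{field}
A finite-dimensional algebra over a field has only finitely many isomorphism classes of rigid modules of a given dimension. Over an algebraically closed field this holds because rigid modules have open orbits in the module variety, by Voigt's lemma; see \cite{Ga}. The general case follows by extending scalars and using the Noether--Deuring theorem. \qed
\end{chunk}

The next result handles the primes of height one. For the orders considered in \cite{Ei}, part (i) follows from \cite[Theorem A]{Ei}.

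\begin{prop}\label{ht1}
Let $M_0$ be a lattice of rank $r$. Let $\cC$ be the class of rigid lattices $M$ with $M\otimes_AK\cong M_0\otimes_AK$.
\begin{enumerate}[\rm(i)]
\item For each prime $\fp$ of height one, the modules $M_\fp$ with $M\in\cC$ lie in finitely many isomorphism classes.
\item For all but finitely many such $\fp$, we have $M_\fp\cong (M_0)_\fp$ for every $M\in\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $e=\dim_K\End_\Lambda(M_0\otimes_AK)$, $c=r^2-e$ and $m=c(r+1)$. Let $T=(T_1,\dots,T_g)$ be a tuple of $r\times r$ matrices of indeterminates. Let $\cP$ be the free $A$-module of polynomials of degree at most $m$ in their entries.

Fix $\fp$ and $M\in\cC$. We first construct $f_M\in\cP_\fp$ with two properties.
\begin{enumerate}[\rm(a)]
\item $f_M(\rho_M)$ is a unit of $A_\fp$.
\item If $N$ is a $\Lambda_\fp$-lattice with $N\otimes K\cong M_0\otimes K$, and $f_M(\rho_N)$ is a unit for some basis of $N$, then $N\cong M_\fp$.
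\end{enumerate}

Let $D(T)$ be the matrix of the linear map $\varphi\mapsto(\rho_M(a_t)\varphi-\varphi T_t)_t$ on $r\times r$ matrices. Its entries have degree at most one. For $N$ as in (b), the kernel of $D(\rho_N)$ is $\Hom_{\Lambda_\fp}(N,M_\fp)$, so $D(\rho_N)$ has rank $c$ over $K$. By \ref{key}, the kernel of $D(\rho_M)$ modulo $\fp$ has dimension $e$. Hence some $c\times c$ minor $\mu(T)$ of $D(T)$ takes a unit value at $\rho_M$.

Let $D'(T)$ consist of the $c$ rows used by $\mu$, and let $J$ be the set of columns used by $\mu$. Cramer's rule gives an $r\times r$ matrix $\varphi(T)$, with entries of degree at most $c$, which is killed by $D'(T)$ and agrees with $\mu(T)\cdot 1$ in the coordinates outside $J$. Set
\[
f_M(T)=\mu(T)\det\varphi(T).
\]
If $f_M(\rho_N)$ is a unit, then $\mu(\rho_N)\neq0$, so the rows of $D'(\rho_N)$ span the row space of $D(\rho_N)$ over $K$. Thus $\varphi(\rho_N)$ is a homomorphism $N\to M_\fp$, and its determinant is a unit. This proves (b). The matrices $\varphi(\rho_M)$ and $\mu(\rho_M)\cdot1$ are both killed by $D'(\rho_M)$ and agree outside $J$, so they are equal. This proves (a).

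Part (i) now follows from \ref{count}, applied to $\cP_\fp$ and the evaluations at the tuples $\rho_M$.

For part (ii) we may assume $\dim A\geq 2$. Let $X$ be another $r\times r$ matrix of indeterminates, and let $\cQ$ be the free $A$-module of forms of degree $rm$ in its entries. Consider
\[
\Theta\colon\cP\to\cQ,\qquad \Theta(f)=(\det X)^m f(X\rho_{M_0}X^{-1}).
\]
The cokernel of $\Theta$ is free at all but finitely many primes of height one. Let $\fp$ be a prime of height one where it is free, and let $M\in\cC$.

Suppose $\Theta(f_M)\in\fp\cQ_\fp$. The image of $\Theta_\fp$ is a direct summand, so $f_M\in\ker\Theta_\fp+\fp\cP_\fp$. Every element of $\ker\Theta_\fp$ vanishes at $\rho_M$, since $\rho_M$ is conjugate to $\rho_{M_0}$ over $K$. This contradicts (a).

So $\Theta(f_M)$ is nonzero modulo $\fp$. As the residue field of $A_\fp$ is infinite, $f_M(X\rho_{M_0}X^{-1})$ is a unit for some $X\in\GL_r(A_\fp)$. Now (b) gives $(M_0)_\fp\cong M_\fp$.
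\end{proof}

Combining \ref{field} with Proposition \ref{ht1}, we obtain:

\begin{cor}\label{codim1}
The rigid lattices of rank $r$ can be divided into finitely many classes so that any two members of a class are isomorphic at all primes of height at most one. \qed
\end{cor}

At a prime of height two, the matrix $D(\rho_M)$ may drop rank even though $M$ is rigid, so its minors no longer suffice. We use instead the Pl\"ucker coordinates of $\Hom_\Lambda(N,M)$. The main point is that their greatest common divisor is the product of a factor depending only on $M$ and a factor depending only on $N$.

\begin{prop}\label{ht2}
Assume $\dim A\geq1$. Let $M_0$ be a lattice of rank $r$, and let $\cC$ be the class of lattices that are isomorphic to $M_0$ at all primes of height at most one.
\begin{enumerate}[\rm(i)]
\item For each prime $\fq$ of $A$, the pure lattices of the form $M_\fq$ with $M\in\cC$ lie in at most $2^{r^3+r^2}$ isomorphism classes.
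\item For all but finitely many primes $\fq$ of height two, we have $M_\fq\cong(M_0)_\fq$ whenever $M\in\cC$ and $M_\fq$ is pure.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that $A$ is factorial. We call a vector in a free $A$-module \emph{primitive} if its coordinates have no common prime factor. The letter $\fp$ always denotes a prime of height one, and $v_\fp$ denotes its valuation.

Set $E=\End_\Lambda(M_0\otimes_AK)\subseteq\Mat_r(K)$ and $e=\dim_KE$. Choose a primitive vector $\omega\in\bigwedge^e\Mat_r(A)$ that spans the line $\bigwedge^eE$. For $r\times r$ matrices $X$ and $Y$, write $X\omega Y$ for the image of $\omega$ under the $e$th exterior power of $\varphi\mapsto X\varphi Y$. For $h\in E^\times$ we have
\[
h\omega=\lambda(h)\omega \quad\text{and}\quad \omega h=\chi(h)\omega,
\]
where $\lambda(h),\chi(h)\in K^\times$ are the determinants of left and right multiplication by $h$ on $E$.

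For $M\in\cC$ choose a $\Lambda$-isomorphism $Y_M\colon M\otimes K\to M_0\otimes K$, viewed as an element of $\GL_r(K)$. Then
\begin{equation}\tag{\ref{ht2}.1}
\Hom_\Lambda(N\otimes K,M\otimes K)=Y_M^{-1}EY_N\quad\text{for all } M,N\in\cC.
\end{equation}
For each $\fp$ choose also an isomorphism $u_{M,\fp}\colon M_\fp\to(M_0)_\fp$. Thus
\[
Y_M=h_{M,\fp}\,u_{M,\fp}\quad\text{with } h_{M,\fp}\in E^\times \text{ and } u_{M,\fp}\in\GL_r(A_\fp).
\]
Choose $\alpha_M,\beta_M\in K^\times$ so that $\alpha_M^{-1}Y_M^{-1}\omega$ and $\beta_M^{-1}\omega Y_M$ are primitive. Multiplication by $\GL_r(A_\fp)$ on either side preserves primitivity over $A_\fp$. Therefore
\begin{equation}\tag{\ref{ht2}.2}
v_\fp(\alpha_M)=-v_\fp(\lambda(h_{M,\fp}))\quad\text{and}\quad v_\fp(\beta_M)=v_\fp(\chi(h_{M,\fp})).
\end{equation}

\smallskip
\emph{Step 1: a module of semi-invariants.} Let $Y$ be an $r\times r$ matrix of indeterminates, and let $\cQ$ be the free $A$-module of forms of degree $er$ in its entries. Set
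\[
\cW=\{F\in\cQ : F(hY)=\chi(h)^rF(Y)\text{ for all } h\in E^\times\}.
\]
The module $\cQ/\cW$ is torsion-free. Since $e\leq r^2$, we have
\[
\rank\cW\leq\binom{r^2+er-1}{er}\leq 2^{r^3+r^2}.
\]
For $N\in\cC$ and $F\in\cW$ put $\varepsilon_N(F)=\beta_N^{-r}F(Y_N)$. By (\ref{ht2}.2), this is $F(u_{N,\fp})$ times a unit of $A_\fp$. So it lies in $A_\fp$ for every $\fp$, and hence in $A$. We have defined an $A$-linear map $\varepsilon_N\colon\cW\to A$.

\smallskip
\emph{Step 2: Pl\"ucker vectors.} For $M,N\in\cC$ put
\[
w_M(Y)=\alpha_M^{-1}\,Y_M^{-1}\omega Y \quad\text{and}\quad w_{MN}=\beta_N^{-1}w_M(Y_N).
\]
The coordinates of $w_M(Y)$ are forms of degree $e$, and $w_M(hY)=\chi(h)w_M(Y)$ for $h\in E^\times$. By (\ref{ht2}.2), up to units of $A_\fp$ we have
\[
w_M(Y)=u_{M,\fp}^{-1}\,\omega\, Y\quad\text{and}\quad w_{MN}=u_{M,\fp}^{-1}\,\omega\, u_{N,\fp}.
\]
This holds for every $\fp$. Hence $w_M(Y)$ has coefficients in $A$, and $w_{MN}$ is a primitive vector of $\bigwedge^e\Mat_r(A)$. By (\ref{ht2}.1), $w_{MN}$ spans the top exterior power of $\Hom_\Lambda(N\otimes K,M\otimes K)$.

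\smallskip
\emph{Step 3: a semi-invariant that recognizes a pure lattice.} Let $\fq$ be a prime, and let $M\in\cC$ be such that $M_\fq$ is pure. The identity matrix is nonzero modulo $\fq$. So $\Mat_r(A_\fq)$ has a basis $\varphi_1,\dots,\varphi_{r^2}$ such that $\varphi_1=1$ and $\varphi_1,\dots,\varphi_e$ is a basis of $\End_{\Lambda_\fq}(M_\fq)$. Let $\ell_1,\dots,\ell_{r^2}$ be the dual basis. Contraction with $\ell_2\wedge\dots\wedge\ell_e$ defines a linear map $\iota\colon\bigwedge^e\Mat_r(A_\fq)\to\Mat_r(A_\fq)$, namely
\[
\iota(\psi_1\wedge\dots\wedge\psi_e)=\sum_{s=1}^e(-1)^{s-1}\det\big(\ell_i(\psi_j)\big)_{2\leq i\leq e,\ j\neq s}\ \psi_s .
\]
Over $K$, this map sends $\bigwedge^eV$ into $V$ for every subspace $V$. Moreover $\iota(\varphi_1\wedge\dots\wedge\varphi_e)=1$. Set
\[
F_M(Y)=\det\iota\big(w_M(Y)\big).
\]
By Step 2 we have $F_M\in\cW_\fq$, and $\varepsilon_N(F_M)=\det\iota(w_{MN})$ for $N\in\cC$. The matrix $\iota(w_{MN})$ has entries in $A_\fq$ and is $\Lambda$-linear over $K$. Hence it is a homomorphism $N_\fq\to M_\fq$, and therefore:
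\begin{equation}\tag{\ref{ht2}.3}
\text{if $\varepsilon_N(F_M)$ is a unit of $A_\fq$, then $N_\fq\cong M_\fq$.}
\end{equation}
The vectors $w_{MM}$ and $\varphi_1\wedge\dots\wedge\varphi_e$ span the same line over $K$, and both are primitive over $A_\fq$. So they differ by a unit of $A_\fq$. Thus $\iota(w_{MM})$ is a unit multiple of the identity, and therefore:
\begin{equation}\tag{\ref{ht2}.4}
\text{$\varepsilon_M(F_M)$ is a unit of $A_\fq$.}
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Part (i) follows from (\ref{ht2}.3), (\ref{ht2}.4) and \ref{count}, applied to $\cW_\fq$.

Since $\cQ/\cW$ is torsion-free, its nonfree locus is a closed set of codimension at least two. This set contains only finitely many primes of height two. Let $\fq\neq\fn$ be a prime outside it, and let $M\in\cC$ with $M_\fq$ pure.

By (\ref{ht2}.4) we have $F_M\notin\fq\cW_\fq$. As $\cW_\fq$ is a direct summand of $\cQ_\fq$, the form $F_M$ is nonzero modulo $\fq$. The residue field of $A_\fq$ is infinite, so $F_M(Z)$ is a unit for some $Z\in\GL_r(A_\fq)$. The matrix $\iota(w_M(Z))$ then lies in $\GL_r(A_\fq)$ and in $Y_M^{-1}EZ$. Hence $\iota(w_M(Z))Z^{-1}$ is an isomorphism $(M_0)_\fq\to M_\fq$. This proves (ii).
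\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main}
Let $A$ be a regular local ring and let $\Lambda$ be a module-finite $A$-algebra. The rigid lattices of rank $r$ can be divided into finitely many classes so that any two members of a class are isomorphic at all primes of $A$ of height at most two. In particular, if $\dim A\leq2$, there are only finitely many isomorphism classes of rigid lattices of rank $r$.
\end{thm}

\begin{proof}
By Corollary \ref{codim1}, we may assume that $\dim A\geq2$ and consider only the rigid lattices that are isomorphic to a fixed $M_0$ at all primes of height at most one. By Proposition \ref{pure}, their localizations at primes of height two are pure. Proposition \ref{ht2}(ii) shows that these localizations are isomorphic to those of $M_0$, except at a fixed finite set of primes. At each exceptional prime, Proposition \ref{ht2}(i) leaves finitely many possibilities.
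\end{proof}

To return to commutative rings we use a Noether normalization.

\begin{chunk}\label{noether}
Assume $R$ satisfies (N). By Cohen's structure theory \cite[\S\S28--29]{Mat}, $R$ is module-finite over a complete regular local subring $(A,\fn)$ with residue field $k$. By the Auslander--Buchsbaum formula, the nonzero maximal Cohen--Macaulay $R$-modules are exactly the lattices for $\Lambda=R$.

Choose $c\geq1$ with $\fm^c\subseteq\fn R$. The rank of a lattice $M$ is the length of $M/\fn M$, which equals the multiplicity $\e(\fn R,M)$. Hence $\rank_AM\leq c^d\e(M)$. \qed
\end{chunk}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \ref{noether}, the modules in question have bounded rank over $A$. Apply Theorem \ref{main} and choose one module from each class. It remains to see that $M_\fp\cong N_\fp$ when $M$ and $N$ are in the same class and $\fp$ is a prime of $R$ of height at most two.

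We may assume that $\fp$ contains an associated prime $\fp_0$ of $M\oplus N$. As $M\oplus N$ is free over $A$, we have $\fp_0\cap A=0$. Going-down for $A\subseteq R/\fp_0$ shows that $\fq=\fp\cap A$ has height at most two. Thus $M_\fq\cong N_\fq$, and localizing further gives $M_\fp\cong N_\fp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $A=k[\![x,y]\!]$, where $(x,y)$ is a minimal reduction of $\fm$. Then the maximal Cohen--Macaulay modules of multiplicity $r$ are the lattices of rank $r$, and they all have the same rank over $R$. If $\fp$ is a prime of $A$ of height at most one, then $R_\fp$ is a field or a semilocal Dedekind domain. So all these modules become isomorphic free $R_\fp$-modules. Now apply Propositions \ref{pure} and \ref{ht2}(i) with $\fq=\fn$.
\end{proof}

The next proof applies Theorem \ref{main} to a noncommutative algebra that is not generically semisimple, even when $R$ is an isolated singularity.

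\begin{proof}[Proof of Corollary \ref{cor3}]
Let $A$ be as in \ref{noether}. Let $\Lambda$ be the $R$-algebra of the quiver $2\to1\to0$ modulo the path of length two. Its modules are the complexes $X_2\to X_1\to X_0$ of $R$-modules.

Let $M\neq0$ be a rigid $R$-module with minimal presentation $F_1\to F_0\to M\to0$, where $F_0$ and $F_1$ have rank at most $n$. Let $X$ be the complex $\Omega^2M\to F_1\to F_0$. Since $R$ is Cohen--Macaulay and $d\leq2$, this is a lattice of rank at most $3n\rank_AR$. As $M=H_0(X)$, by Theorem \ref{main} it suffices to show that $X$ is rigid.

Let $0\to X\to Z\xrightarrow{\pi}X\to0$ be an exact sequence of $\Lambda$-modules. Then $H_1(Z)=H_2(Z)=0$, and $H_0(Z)$ is an extension of $M$ by $M$. So $H_0(\pi)$ has a section. We lift this section to the free modules $F_0$ and $F_1$ and then restrict to kernels, which gives a chain map $s\colon X\to Z$. The map $\pi s$ induces the identity on $M$. By minimality it is bijective on $F_0$ and $F_1$, and hence on $\Omega^2M$. Thus $\pi$ splits.
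\end{proof}

\section{Proof of Theorem \ref{thm2}}

Proposition \ref{ht2}(i) applies to primes of any height. So we only need to extend Proposition \ref{pure}. We keep the notation of \ref{setup}.

\begin{prop}\label{depth}
Set $d=\dim A$, and let $M$ be a rigid lattice. If $\depth_A\Ext^i_\Lambda(M,M)\geq d-i$ for $i=2,\dots,d-1$, then $M$ is pure.
\end{prop}

\begin{proof}
By Proposition \ref{pure} we may assume $d\geq3$. Choose a resolution $F\to M$ by finitely generated free $\Lambda$-modules, with $F_0=\Lambda\otimes_AM$. Then $C=\Hom_\Lambda(F,M)$ is a complex of free $A$-modules, and $C^0=\End_A(M)$. Let $Z^i$ and $B^i$ be its cocycles and coboundaries. Since $M$ is rigid,
\[
\End_A(M)/\End_\Lambda(M)\cong B^1=Z^1.
\]

We show by descending induction that $\depth_AZ^i\geq d-i+1$ for $i=d-1,\dots,1$. The case $i=d-1$ holds because $Z^{d-1}$ is the kernel of a map of free modules. For $1\leq i<d-1$ consider the exact sequences
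\[
0\to B^{i+1}\to Z^{i+1}\to\Ext^{i+1}_\Lambda(M,M)\to0
\quad\text{and}\quad
0\to Z^i\to C^i\to B^{i+1}\to0.
\]
By the depth lemma, the first gives $\depth_AB^{i+1}\geq d-i$. The second then gives $\depth_AZ^i\geq d-i+1$.

In particular $\depth_AZ^1\geq d$. So $Z^1$ is free, and $M$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The case $d=0$ is \ref{field}, so assume $d\geq1$. Let $A$ be as in \ref{noether}, and note that depths over $A$ and over $R$ agree. The nonzero modules in question are rigid lattices of bounded rank, and they are pure by Proposition \ref{depth}. Corollary \ref{codim1} divides them into finitely many classes. By Proposition \ref{ht2}(i) with $\fq=\fn$, each class contains finitely many modules up to isomorphism.
\end{proof}

The following example shows that Corollary \ref{cor2} fails in dimension three. In view of Proposition \ref{ht2}(i), so does Proposition \ref{pure}.

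\begin{eg}\label{eg}
Let $k$ be algebraically closed and let $n\geq2$. Let $f_1,\dots,f_n\in k[x,y]$ be pairwise nonproportional linear forms, and set
\[
R=k[\![u,v,x,y]\!]/(uv-f_1\cdots f_n).
\]
This is a three-dimensional normal isolated singularity of multiplicity two. For $1\leq s\leq n/2$ let $I_s=(u,f_1\cdots f_s)$.

The ring $R/I_s$ is Cohen--Macaulay of dimension two, so $I_s$ is maximal Cohen--Macaulay. Its endomorphism ring is $R$. A reflexive module over a three-dimensional normal isolated singularity is rigid when its endomorphism ring has depth three \cite[Section 4]{DS}. Hence $I_s$ is rigid.

The first Fitting ideal of $I_s$ is $(u,v,f_1\cdots f_s,f_{s+1}\cdots f_n)$, which has colength $s(n-s)$. So $R$ has at least $\lfloor n/2\rfloor$ pairwise nonisomorphic rigid maximal Cohen--Macaulay modules of multiplicity two. \qed
\end{eg}

\appendix
\section{On a result of Eisele}

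Here we record a consequence of Theorem \ref{main} that does not concern Conjecture \ref{conj}. It is modelled on the following result.

\begin{chunk}\label{eisele}
(\cite[Theorem B]{Ei}) Let $\mathcal O$ be the ring of Witt vectors of an algebraically closed field of positive characteristic. Let $\Lambda$ be an $\mathcal O$-order in a separable algebra. If $\HH^1(\Lambda)=0$, then the Picard group of $\Lambda$ is finite, and so is $\Out_{\mathcal O}(\Lambda)$. \qed
\end{chunk}

Eisele deduces this from the finiteness of rigid lattices. His deduction, combined with Theorem \ref{main}, removes the separability hypothesis and allows a base of dimension two.

\begin{prop}\label{out}
Let $A$ be a regular local ring of dimension at most two, and let $\Lambda$ be an $A$-algebra that is free of finite rank. If $\HH^1(\Lambda/A)=0$, then $\Out_A(\Lambda)$ is finite.
\end{prop}

\begin{proof}
Set $\Gamma=\Lambda\otimes_A\Lambda^{\mathrm{op}}$. The hypothesis says that $\Lambda$ is a rigid $\Gamma$-lattice. For an $A$-algebra automorphism $\sigma$ of $\Lambda$, let $\Lambda_\sigma$ be the bimodule whose right action is twisted by $\sigma$. It is obtained from $\Lambda$ by restriction along an automorphism of $\Gamma$, so it is a rigid $\Gamma$-lattice of the same rank. We have $\Lambda_\sigma\cong\Lambda_\tau$ if and only if $\sigma$ and $\tau$ have the same class in $\Out_A(\Lambda)$. Now apply Theorem \ref{main} to $\Gamma$.
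\end{proof}

\end{document}
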